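\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ps}{P^{\ast}}
\newcommand{\cE}{\mathcal{E}}

\title{Rare Events of the Random Riccati Equation\\ at Every Arrival Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the invariant distribution $\mu^\gamma$ of the error covariance of a Kalman filter whose observation packets arrive independently with probability $\gamma$. For observable systems with positive definite noise covariances, Kar and Moura proved a moderate deviations principle as $\gamma\uparrow1$. Its rate $I(\Gamma)$ is the least number of packet losses that produces the event $\Gamma$. We show that the same rate function governs rare events at every $\gamma\in(0,1)$. Up to an arbitrarily small relative enlargement of the event, an event that requires $k$ losses has probability $(1-\gamma)^ke^{o(k)}$, uniformly over all Borel events. This holds for every detectable system, with arbitrary process noise, in which periodic sampling hides no mode on the unit circle. For the remaining detectable systems it holds with error $e^{\delta k}$, for any $\delta>0$, after an enlargement that depends on $\delta$. Examples show that the condition on the unit circle cannot be dropped and that $o(k)$ cannot be replaced by any prescribed sublinear function. As $\gamma\uparrow1$, we extend the moderate deviations principle to all detectable systems and find the exact leading constant.
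\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

When observations reach a Kalman filter through an erasure channel \cite{Sinopoli}, the conditional error covariance follows a random Riccati equation (RRE). If packets arrive independently with probability $\gamma$, its law converges to an invariant distribution $\mu^\gamma$ \cite{KSM}. Kar and Moura \cite{KM} described this distribution for $\gamma$ near $1$ by a moderate deviations principle (MDP). Roughly, a fixed event $\Gamma$ has probability $(1-\gamma)^{I(\Gamma)+o(1)}$, where $I(\Gamma)$ is the least number of losses that moves the covariance from the Riccati fixed point into $\Gamma$.

In that theorem the event is fixed and the channel improves. In practice the channel is given, and an event is rare because it requires many losses. It is not clear that $I$ should describe this regime. The number of loss patterns producing an event may be exponential in $I(\Gamma)$, and the cheapest pattern may need many prescribed arrivals. Both effects are negligible as $\gamma\uparrow1$, but either can change the exponent at a fixed $\gamma$.

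The contributions of this paper are as follows.
\begin{enumerate}
\item \textbf{Every arrival probability.} We prove matching upper and lower bounds for $\mu^\gamma$ in terms of $I$, uniformly over $\gamma\in(0,1)$ and over all Borel events (Theorem~\ref{thm:main}). This is the main result.
\item \textbf{Detectable systems.} Observability is replaced by detectability, and nothing is assumed about the process noise covariance, not even stabilizability.
\item \textbf{Exact asymptotics.} As $\gamma\uparrow1$, the coefficient of $(1-\gamma)^{I(\Gamma)}$ is the number of cheapest loss patterns, under a condition on the boundary of $\Gamma$ (Theorem~\ref{thm:mdp}).
\item \textbf{Sharpness.} The strongest form of the main result uses a condition on the modes of modulus one. Both bounds can fail without it. With it, the error term cannot be improved (Theorem~\ref{thm:sharp}).
\end{enumerate}

The proof shows that an arrival pattern determines the covariance, to a small relative error, through a set of losses and a much smaller set of arrivals. The number of such descriptions is subexponential. This is in the spirit of the container method \cite{BMS,ST}, although we use no container theorem. The descriptions come from an increment argument of the kind used for regularity lemmas, from Szemer\'edi's theorem \cite{Sz}, and from a modification of optimal paths in the dual control problem. Comparing covariances in a multiplicative metric is a familiar device for Riccati equations \cite{Bougerol,Censi}. The role of eigenvalues whose ratios are roots of unity is known from work on mean stability \cite{PS,MSRF}.

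Section~\ref{sec:form} gives the model and reviews earlier work. Section~\ref{sec:approx} collects approximation results, and Section~\ref{sec:main} states the main theorems. Section~\ref{sec:cover} constructs the descriptions, and Section~\ref{sec:proofs} deduces the probability bounds. Section~\ref{sec:comp} computes the rate function on tail events. Section~\ref{sec:ex} proves sharpness, and Section~\ref{sec:concl} concludes.

\subsection{Notation and Preliminaries}

We write $q=1-\gamma$, $\mathbb N=\{1,2,\dots\}$ and $\mathbb Z_p=\mathbb Z/p\mathbb Z$. Intervals of time, such as $(a,b]$, consist of integers. The cones of positive semidefinite and positive definite $N\times N$ matrices are $\mathbb S^N_+$ and $\mathbb S^N_{++}$, and $X\succ0$ means $X\in\mathbb S^N_{++}$. Matrices carry the operator norm. The letter $c$ denotes positive constants that may depend on the system and may change between occurrences.

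\textbf{Relative neighborhoods.} The Thompson metric on $\mathbb S^N_{++}$ is
\[
d(X,X')=\min\{r\ge0: e^{-r}X'\preceq X\preceq e^rX'\}.
\]
It induces the usual topology, and its balls are convex. We put $\Gamma^\eps=\{X:d(X,\Gamma)\le\eps\}$.

\textbf{Moderate deviations.} For a function $I$ with values in $[0,\infty]$, put $I(\Gamma)=\inf_\Gamma I$. The family $\{\mu^\gamma\}$ satisfies the MDP with good rate function $I$ if the sets $\{I\le k\}$ are compact and
\[
\liminf_{\gamma\uparrow1}\frac{\ln\mu^\gamma(\mathcal O)}{\ln(1/q)}\ge-I(\mathcal O),\qquad
\limsup_{\gamma\uparrow1}\frac{\ln\mu^\gamma(\mathcal F)}{\ln(1/q)}\le-I(\mathcal F)
\]
for all open $\mathcal O$ and closed $\mathcal F$.

\section{Problem Formulation}\label{sec:form}

\subsection{Setup}

Consider $\mathbf x_{t+1}=A\mathbf x_t+\mathbf w_t$ and $\mathbf y_t=C\mathbf x_t+\mathbf v_t$, where $\mathbf x_t\in\mathbb R^N$ and the noises are independent, white and Gaussian with covariances $Q$ and $R$. The packet $\mathbf y_t$ is received when $\gamma_t=1$, the $\gamma_t$ being independent Bernoulli variables with mean $\gamma\in(0,1)$. The prediction error covariance obeys $P_{t+1}=f_{\gamma_t}(P_t)$, where
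\[
f_0(X)=AXA^\top+Q,\qquad f_1(X)=f_0(X)-AXC^\top(CXC^\top+R)^{-1}CXA^\top .
\]
The following is assumed throughout.

\textbf{Assumption (D):} $(C,A)$ is detectable, $Q\succeq0$ and $R\succ0$.

Fix a solution $\Ps\succeq0$ of $f_1(\Ps)=\Ps$. One exists, for example $\lim_tf_1^t(0)$. Without stabilizability there may be several, and our results hold for each of them. We denote by $\mu^\gamma$ the limit law of $P_t$ when $P_0=\Ps$. Its existence and invariance are checked in Section~\ref{sec:approx}.

The next condition is used only where it is mentioned.

\textbf{Condition (H):} If $m\ge1$, $x\in\mathbb C^N$, $A^mx=\lambda x$, $|\lambda|=1$ and $Cx=0$, then $x=0$.

Condition (H) holds if $A$ has no eigenvalue on the unit circle. More generally, (D) implies (H) if no ratio of two distinct eigenvalues on the unit circle is a root of unity, since $x$ is then an eigenvector of $A$. Jordan blocks are allowed, and (H) puts no restriction on eigenvalues off the circle.

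\subsection{Prior work}

Let (E) be the assumption that $(C,A)$ is observable and $Q,R\succ0$. Under (E), the fixed point is unique and $\mu^\gamma$ attracts every initial condition \cite{KSM,KM}. Our starting point is the main theorem of \cite{KM}.

\begin{theorem}[Kar and Moura]\label{thm:KM}
Under (E), $\{\mu^\gamma\}$ satisfies the MDP with the good rate function $I$, where $I(X)$ is the least number of factors $f_0$ in a representation $X=f_{i_1}\circ\dots\circ f_{i_n}(\Ps)$, and $I(X)=\infty$ if there is none.
\end{theorem}

Li, Kar, Moura, Poor and Cui \cite{Li} obtained large deviation bounds for a distributed filter, again for fixed events as the communication rate grows. The results that we know at fixed $\gamma$ concern the size of the covariance. Bounds on its distribution function appear in \cite{SEM,RMF}. Mo and Sinopoli \cite{MS} found the tail exponent for non-degenerate systems. Park and Sahai \cite{PS} determined the critical probability for mean stability of general systems, and \cite{MSRF} treats more general channels. These works do not give matching bounds for arbitrary events.

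\section{Some Approximation Results}\label{sec:approx}

\subsection{Preliminary Results}

\begin{definition}[Patterns]
A \emph{pattern} is a set $\omega\subset\mathbb N$, recording how long ago the received packets were sent. Its elements are \emph{arrivals}, and the other elements of $\mathbb N$ are \emph{losses}. With $\omega_t$ the indicator of $t\in\omega$, put
\[
P^{(n)}(\omega)=f_{\omega_1}\circ\dots\circ f_{\omega_n}(\Ps).
\]
\end{definition}

\begin{definition}[Paths]
A \emph{path} from $v\in\mathbb R^N$ with horizon $n$ is a pair of sequences $(\xi,u)$ with $\xi_0=v$ and $\xi_t=A^\top\xi_{t-1}+C^\top u_t$ for $1\le t\le n$. It is \emph{$\omega$-admissible} if $u_t=0$ for $t\notin\omega$. Its cost and norm are given by
\[
\cE(\xi,u)=\sum_{t=0}^{n-1}\xi_t^\top Q\xi_t+\sum_{t=1}^nu_t^\top Ru_t+\xi_n^\top\Ps\xi_n,\qquad
\|(\xi,u)\|^2=\sum_{t=0}^n|\xi_t|^2+\sum_{t=1}^n|u_t|^2 .
\]
\end{definition}

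Put $K=A\Ps C^\top(C\Ps C^\top+R)^{-1}$ and $F=A-KC$. The following proposition is proved in the Appendix. Its first part is the classical duality between filtering and control.

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item[(i)] The maps $f_0,f_1$ preserve order, $f_1\preceq f_0$, and $f_i(aX)\preceq af_i(X)$ for $a\ge1$. Moreover, $v^\top P^{(n)}(\omega)v$ is the least cost of an $\omega$-admissible path from $v$ with horizon $n$.
\item[(ii)] The space $V=\ran\Ps$ is $A$-invariant and contains $\ran Q$. Every $P^{(n)}(\omega)$ has range $V$.
\item[(iii)] If $\Ps\succ0$, then $F$ has spectral radius less than one, and all paths of all horizons satisfy
\begin{equation}\label{eq:coercive}
c^{-1}\|(\xi,u)\|^2\le\cE(\xi,u)\le c\|(\xi,u)\|^2 .
\end{equation}
\end{enumerate}
\end{proposition}

By (ii), the RRE started at $\Ps$ is the RRE of the system restricted to $V$. This system inherits (D), and also (H) when it holds. The case $V=\{0\}$ is trivial. \emph{We therefore assume from now on, without loss of generality, that $\Ps\succ0$.} Events are Borel subsets of $\mathbb S^N_{++}$.

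By (i), $P^{(n)}(\omega)$ is nondecreasing in $n$ and nonincreasing in $\omega$. Let $P(\omega)$ be its limit, when finite. For a finite set $Z\subset\mathbb N$ of losses, put $X_Z=P(\mathbb N\setminus Z)$. The rate function of Theorem~\ref{thm:KM} is then given by
\begin{equation}\label{eq:rate}
I(\Gamma)=\min\{|Z|:X_Z\in\Gamma\},\qquad\min\emptyset=\infty .
\end{equation}

Let $E_\rho\subset\mathbb R^N$ be the spectral subspace of $A^\top$ for the eigenvalues of modulus $\rho$. Let $\Pi$ be the spectral projection onto $E=\bigoplus_{\rho\ge1}E_\rho$, and put
\[
B=A^\top|_E,\qquad G=\Pi C^\top .
\]
The operator $B$ is invertible, and detectability says that $(B,G)$ is controllable. The projection $y_t=\Pi\xi_t$ of a path satisfies $y_t=By_{t-1}+Gu_t$. Once $y_t=0$, the path decays geometrically without further control.

\subsection{Long runs of arrivals}

The next lemma adapts to (D) the uniform convergence of Riccati iterates used in \cite{KM}. Its proof is in the Appendix.

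\begin{lemma}\label{lem:reset}
For each $\eps>0$ there is an integer $L=L(\eps)$ such that, if $(s,s+L]\subset\omega$ and $Z=[1,s]\setminus\omega$, then
\[
X_Z\preceq P(\omega)\preceq e^\eps X_Z .
\]
\end{lemma}

\begin{corollary}\label{cor:reset}
If $\omega$ and $\omega'$ agree on $[1,(k+1)L]$ and have at most $k$ losses there, then $d(P(\omega),P(\omega'))\le\eps$.
\end{corollary}
\begin{proof}
One of the $k+1$ consecutive blocks of length $L$ has no loss. Hence both matrices lie between $X_Z$ and $e^\eps X_Z$ for the same $Z$.
\end{proof}

Now let $\omega$ contain each integer independently with probability $\gamma$. Almost surely it has arbitrarily long runs of arrivals, so $P(\omega)$ is finite. We use the standard backward iteration \cite{DF}. Since $P_n$ and $P^{(n)}(\omega)$ have the same law, $\mu^\gamma$ exists and is the law of $P(\omega)$. It is invariant because $f_0$ and $f_1$ are continuous.

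\section{Main Results and Discussions}\label{sec:main}

The first theorem is a non-asymptotic form of Theorem~\ref{thm:KM}, valid under (D) alone.

\begin{theorem}\label{thm:mdp}
\begin{enumerate}
\item[(i)] Let $\eps>0$ and $L=L(\eps)$. For all $\gamma\in(0,1)$, all integers $k\ge0$ and all events $\Gamma$,
\[
I(\Gamma^\eps)\ge k\ \Longrightarrow\ \mu^\gamma(\Gamma)\le(Lq)^k,\qquad
I(\Gamma)\le k\ \Longrightarrow\ \mu^\gamma(\Gamma^\eps)\ge\gamma^{L(k+1)}q^k .
\]
\item[(ii)] The family $\{\mu^\gamma\}$ satisfies the MDP with good rate function $I$.
\item[(iii)] Suppose that $k=I(\Gamma)<I(\partial\Gamma)$. Then the number $\nu(\Gamma)$ of sets $Z$ with $|Z|=k$ and $X_Z\in\Gamma$ is finite, and
\[
\mu^\gamma(\Gamma)=\nu(\Gamma)\,q^k+O(q^{k+1})\qquad(\gamma\uparrow1).
\]
\end{enumerate}
\end{theorem}

For instance, take the scalar system $A=\sqrt2$, $C=Q=R=1$ of \cite{KM}. The values $X_{\{1\}},X_{\{2\}},\dots$ decrease to $\Ps=1+\sqrt2$, and the first four are about $5.83$, $2.71$, $2.46$ and $2.42$. Hence $\mu^\gamma([2.45,\infty))=3q+O(q^2)$.

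The bounds in (i) differ by a factor exponential in $k$, so they identify the exponent only as $\gamma\uparrow1$. Our main result removes this factor.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] For every $\delta>0$ there are $\eps,c<\infty$ such that, for all $\gamma\in(0,1)$, all integers $k\ge0$ and all events $\Gamma$,
\begin{align}
I(\Gamma^\eps)\ge k\quad&\Longrightarrow\quad\mu^\gamma(\Gamma)\le e^{c+\delta k}\,q^k,\label{eq:upper}\\
I(\Gamma)\le k\quad&\Longrightarrow\quad\mu^\gamma(\Gamma^\eps)\ge\gamma^{c+\delta k}\,q^k.\label{eq:lower}
\end{align}
\item[(ii)] Under (H), the same holds for every $\delta>0$ and every $\eps>0$, with $c$ depending only on $\delta$, $\eps$ and the system.
\end{enumerate}
\end{theorem}

Taking logarithms and then letting $\delta\downarrow0$ gives a principle in which both the event and the channel may vary.

\begin{corollary}
Assume (H). Let $\eps>0$, $\inf_n\gamma_n>0$, and let $k_n$ be integers with $s_n=-k_n\ln(1-\gamma_n)\to\infty$. For arbitrary events $\Gamma_n$,
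\[
\limsup_n\frac{\ln\mu^{\gamma_n}(\Gamma_n)}{s_n}\le-1\ \text{ if }I(\Gamma_n^\eps)\ge k_n,\qquad
\liminf_n\frac{\ln\mu^{\gamma_n}(\Gamma_n^\eps)}{s_n}\ge-1\ \text{ if }I(\Gamma_n)\le k_n .
\]
\end{corollary}

Theorem~\ref{thm:KM} corresponds to constant $\Gamma_n$ and $\gamma_n\uparrow1$. At the other extreme, $\gamma_n$ is constant and $k_n\to\infty$. Thus a single deterministic problem, \eqref{eq:rate}, gives the exponent for every channel, including those for which the mean covariance is infinite. The enlargement $\Gamma^\eps$ plays the part of the closure and interior in the MDP.

One would like to have part (ii) of Theorem~\ref{thm:main} without (H), and with an explicit error such as a power of $k$. Neither is possible, even under (E).

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] There is a system satisfying (E) such that, for every $\gamma\in(0,1)$ and $0<\eps<\ln(1+q/5)$, there is $\delta>0$ for which \eqref{eq:upper} fails at this $\gamma$, whatever the value of $c$.
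\item[(ii)] There is a system satisfying (E) such that, for every $\eps>0$, there are $\gamma$ and $\delta>0$ for which \eqref{eq:lower} fails at this $\gamma$, whatever the value of $c$.
\item[(iii)] Let $\eps>0$ and $\phi(k)=o(k)$. There are a system satisfying (E) and (H), a value of $\gamma$, and sets $Z$ of arbitrarily large size $k$ such that $\mu^\gamma(\{X_Z\}^\eps)<e^{-\phi(k)}q^k$.
\end{enumerate}
\end{theorem}

By (ii), the radius $\eps$ in Theorem~\ref{thm:main}(i) must in general depend on $\delta$. By (iii), no prescribed sublinear function can replace $\delta k$ in \eqref{eq:lower}. We do not claim that (H) is necessary for each individual system.

\section{A Covering of the Arrival Patterns}\label{sec:cover}

This section contains the main argument. We first show that a dense set of arrivals in a residue class steers as well as the whole class. We then show that arrivals lying between many such sets can be deleted. Finally, we show that in any pattern all but a few arrivals are of this kind.

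\subsection{Residue classes and windows}

Fix $p\ge1$ such that every root of unity that is a ratio of two eigenvalues of $B$ has order dividing $p$. For $D\subset\mathbb Z$ and $S\subset\mathbb Z_p$, define
\[
W(D)=\sum_{t\in D}B^{-t}\ran G,\qquad W_S=W(\{t\in\mathbb Z:t\bmod p\in S\}),\qquad W_r=W_{\{r\}} .
\]
Each $W_S$ is invariant under $B^p$, and $W_{\mathbb Z_p}=E$ by controllability.

\begin{lemma}\label{lem:span}
\begin{enumerate}
\item[(i)] If $\rho\ge1$ and $E_\rho\not\subset W_S$, there is $x\in\mathbb C^N\setminus\{0\}$ with $A^px=\lambda x$, $|\lambda|=\rho^p$, and $CA^tx=0$ for all $t\ge0$ such that $-t\bmod p\in S$.
\item[(ii)] Under (H), $E_1\subset W_S$ for every nonempty $S$.
\item[(iii)] For each $\eta>0$ there is $h_*(\eta)$ with the following property. If $D\subset r+p\mathbb Z$ lies in an interval of length $h\ge h_*(\eta)$ and $|D|\ge\eta h$, then $W(D)=W_r$.
\end{enumerate}
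\end{lemma}
\begin{proof}
(i) The map induced by $B^p$ on $E/W_S$ has an eigenvalue $\lambda$ of modulus $\rho^p$. So some nonzero complex linear form $\psi$ on $E$ vanishes on $W_S$ and satisfies $\psi B^p=\lambda\psi$. Define $x^\top=\psi\Pi$. Then $A^px=\lambda x$ and $(CA^tx)^\top=\psi B^tG$, which vanishes for the stated $t$.

(ii) By (i) and (H), $E_1\subset W_0$. Hence $E_1=B^{-r}E_1\subset B^{-r}W_0=W_r$.

(iii) Szemer\'edi's theorem \cite{Sz} states that, for given $\eta$ and $N$, every subset of density at least $\eta$ in a sufficiently long interval contains a progression $t,t+g,\dots,t+Ng$ with $g\ge1$. Here $p$ divides $g$. By the Cayley--Hamilton theorem,
\[
W'=\sum_{j=0}^NB^{-t-jg}\ran G\subset W(D)
\]
is invariant under $B^{-g}$, hence under $B^g$. By the choice of $p$, the map $z\mapsto z^{g/p}$ is injective on the spectrum of $B^p$, and its derivative does not vanish there. Applying its local inverse to $B^g$ shows that $B^p$ is a polynomial in $B^g$. So $W'$ is invariant under $B^p$ and $B^{-p}$, and therefore contains $W_r$.
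\end{proof}

\begin{definition}[Windows]
An interval $(a,a+h]$ is an \emph{$S$-window} of a pattern $Y$ if $W(Y\cap(a,a+h])=W_S$.
\end{definition}

In such a window, controls supported on $Y$ can take the projected path from $y$ at time $a$ to $y'$ at time $a+h$ whenever
\begin{equation}\label{eq:steer}
B^{-a-h}y'-B^{-a}y\in W_S .
\end{equation}
Indeed, we must solve $\sum_jB^{-j}Gu_{a+j}=B^{-h}y'-y$, where $j$ ranges over $(Y-a)\cap[1,h]$, and \eqref{eq:steer} is the condition for solvability. There are only $2^h$ such index sets. Hence the controls and the intermediate states can be bounded by $c(h)(|y|+|y'|)$, uniformly in $a$ and $Y$.

\subsection{Deleting arrivals}

\begin{lemma}\label{lem:delete}
Let $Y\subset\omega$ be patterns and let $h,m,\ell\in\mathbb N$. Let $D_1,\dots,D_j,D_\infty$, with $j\ge0$, be disjoint intervals in $\mathbb N$, where $D_\infty$ is infinite and the others have length at most $\ell$. Suppose that:
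\begin{enumerate}
\item[(a)] $Y$ and $\omega$ agree outside these intervals.
\item[(b)] For each $i\le j$, a nonempty set $S_i\subset\mathbb Z_p$ contains the residues of $\omega\cap D_i$, and $D_i$ contains $2m$ disjoint $S_i$-windows of $Y$ of length $h$. The set $(\omega\setminus Y)\cap D_i$ lies after the first $m$ of them and before the last $m$.
\item[(c)] $D_\infty$ contains $m$ disjoint $\mathbb Z_p$-windows of $Y$ of length $h$, and $(\omega\setminus Y)\cap D_\infty$ lies after them.
\end{enumerate}
Then
\[
P(Y)\preceq(1+\Lambda/\sqrt m)^2P(\omega),
\]
where $\Lambda=\Lambda(h,\ell)$ depends only on $h$, $\ell$ and the system. Under (H), $\Lambda=\Lambda(h)$ can be taken independent of $\ell$.
\end{lemma}

It is essential that $\Lambda$ does not depend on the number $j$ of intervals.

\begin{proof}
Both matrices are finite, since in a $\mathbb Z_p$-window the projected path can be steered to zero. Fix $v$ and a horizon $n$ beyond all the windows in (b) and (c). Let $(\xi,u)$ be an optimal $\omega$-admissible path from $v$, and put $y_t=\Pi\xi_t$. We turn it into a $Y$-admissible path. Constants in this proof have the dependence stated for $\Lambda$.

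\emph{Step 1: cut points.} In each $D_i$, choose among the first $m$ windows a window $(a,a+h]$ with least $|\xi_a|$. Choose among the last $m$ a window $(b-h,b]$ with least $|\xi_b|$. In $D_\infty$, choose $(a_\infty,a_\infty+h]$ with least $|\xi_{a_\infty}|$. Let $\Delta^2$ be the sum of the squares of all these minima. Each minimum is at most the corresponding average, and the windows are disjoint. By \eqref{eq:coercive},
\begin{equation}\label{eq:Delta}
\Delta^2\le\frac2m\sum_t|\xi_t|^2\le\frac cm\,\cE(\xi,u).
\end{equation}
Let $\mathcal U$ be the union of the intervals $(a,b]$ and $(a_\infty,n]$. It contains $(\omega\setminus Y)\cap[1,n]$. We keep $u'_t=u_t$ for $t\notin\mathcal U$.

\emph{Step 2: new controls.} Consider $(a,b]\subset D_i$. By (b),
\begin{equation}\label{eq:incr}
B^{-b}y_b-B^{-a}y_a=\sum_{a<t\le b}B^{-t}Gu_t\in W_{S_i}.
\end{equation}
Under (H), let $z$ be the component of $y_b$ in $\bigoplus_{\rho>1}E_\rho$. Otherwise let $z=y_b$. In either case
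\begin{equation}\label{eq:incr2}
B^{-b}(y_b-z)\in W_{S_i},
\end{equation}
by Lemma~\ref{lem:span}(ii) in the first case. The uncontrolled trajectory $z_t=B^{t-b}z$ satisfies
\[
\sum_{a<t\le b}|z_t|^2\le c|\xi_b|^2 .
\]
Under (H) this holds because $z_t$ decays geometrically as $t$ decreases from $b$. Otherwise it holds because $b-a\le\ell$. This is the only place where $\ell$ enters.

Steer from $y_a$ to $z_{a+h}$ in the first chosen window, follow $z_t$ without control until time $b-h$, and steer from $z_{b-h}$ to $y_b$ in the second window. Both transfers satisfy \eqref{eq:steer}, by \eqref{eq:incr} and \eqref{eq:incr2}. In $D_\infty$, steer from $y_{a_\infty}$ to zero and use no control afterwards.

This defines a $Y$-admissible path $(\xi',u')$ from $v$. It satisfies $\Pi\xi'_t=y_t$ for $t\notin\mathcal U$, and
\begin{equation}\label{eq:inside}
\sum_{t\in\mathcal U}\big(|\Pi\xi'_t|^2+|u'_t|^2\big)\le c\Delta^2 .
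\end{equation}

\emph{Step 3: the cost.} Let $\chi_t$ be $0$ on $\mathcal U$ and $1$ elsewhere. Put $\zeta_t=\xi'_t-\chi_t\xi_t$ and $w_t=u'_t-\chi_tu_t$. By \eqref{eq:inside}, $\Pi\zeta$ and $w$ have $\ell^2$ norms at most $c\Delta$. Also $\zeta_0=0$ and
\[
\zeta_t=A^\top\zeta_{t-1}+C^\top w_t+(\chi_{t-1}-\chi_t)A^\top\xi_{t-1}.
\]
The last term vanishes unless $t-1$ is a cut point. Thus $(\Id-\Pi)\zeta$ solves a stable linear recursion whose input has $\ell^2$ norm at most $c\Delta$. It follows that $\|(\zeta,w)\|\le c\Delta$.

On arbitrary pairs of sequences, $\cE^{1/2}$ is a seminorm bounded by $c\|\cdot\|$, and multiplication by $\chi$ does not increase it. With \eqref{eq:Delta}, we get
\[
\cE(\xi',u')^{1/2}\le\cE(\chi\xi,\chi u)^{1/2}+c\Delta\le(1+\Lambda/\sqrt m)\,\cE(\xi,u)^{1/2}.
\]
Apply Proposition~\ref{prop:basic}(i) and let $n\to\infty$.
\end{proof}

\subsection{The covering lemma}

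A pair $(Y,Z)$ \emph{describes} $\omega$ if $Y\subset\omega$ and $Z\cap\omega=\emptyset$.

\begin{lemma}\label{lem:cover}
Let $0<\eta\le1/2$. There are $\eps>0$ and $J,\ell\in\mathbb N$ with the following property. For every positive multiple $T$ of $\ell$, there is a family of at most $J4^{\eta T}$ pairs $(Y,Z)$ of disjoint subsets of $[1,T]$ such that every pattern is described by one of them. Each pair satisfies $|Y|\le\eta T$ and at least one of
\begin{equation}\label{eq:alt}
|Z|\ge\frac T{2p},\qquad\qquad P(Y)\preceq e^\eps X_Z .
\end{equation}
Under (H), $\eps>0$ may be prescribed arbitrarily.
\end{lemma}
\begin{proof}
\emph{Step 1: scales.} Take $J\ge4p/\eta$ and $\ell_0=p$. For $0\le j<J$, make the following choices in order.
\begin{itemize}
\item $h_j$ is a multiple of $\ell_j$ with $h_j\ge h_*(1/(2\ell_j))$ and $h_j\ge(p+1)/\eta$.
\item Under (H), $m_j$ satisfies $(1+\Lambda(h_j)/\sqrt{m_j})^2\le e^\eps$. Otherwise $m_j=1$.
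\item $\ell_{j+1}$ is a multiple of $h_j$ with $\ell_{j+1}\ge4m_jh_j/\eta$.
\end{itemize}
Put $\ell=\ell_J$. Without (H), define $\eps=2\max_j\ln(1+\Lambda(h_j,\ell_{j+1}))$.

\emph{Step 2: a scale adapted to the pattern.} Fix $\omega$. For an interval $D$, let $S(D)\subset\mathbb Z_p$ be the set of residues of $\omega\cap D$. Divide $[1,T]$ into consecutive blocks of length $\ell_j$, and let $\sigma_j$ be the average of $|S(D)|$ over these blocks. The partitions are nested, so $0\le\sigma_0\le\dots\le\sigma_J\le p$. Choose $j<J$ with
\[
\sigma_{j+1}-\sigma_j\le p/J\le\eta/4 .
\]
Call the blocks of lengths $\ell_j$, $h_j$ and $\ell_{j+1}$ \emph{cells}, \emph{frames} and \emph{segments}, respectively.

A cell is \emph{full} if it has the same residue set as its segment. Every other cell has at least one residue fewer, so at most a fraction $\eta/4$ of the cells are not full. A frame is \emph{good} if at least half of its cells are full. At most a fraction $\eta/2$ of the frames are not good.

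In a segment with residue set $S$, a good frame has at least $h_j/(2\ell_j)$ arrivals of each residue in $S$, and none of any other residue. By Lemma~\ref{lem:span}(iii), it is an $S$-window of $\omega$.

\emph{Step 3: the record.} Mark all frames that are not good. In each segment, mark also the first $m_j$ and the last $m_j$ good frames, or all of them if there are fewer than $2m_j$. The fraction of marked frames is at most
\[
\eta/2+2m_jh_j/\ell_{j+1}\le\eta .
\]
Label each unmarked frame by the residue set of its segment. The \emph{record} of $\omega$ consists of $j$, the marks, the labels, and the restriction of $\omega$ to the marked frames. For each $j$, the number of records is at most
\[
(2^p+1)^{T/h_j}\,2^{\eta T}\le4^{\eta T}.
\]
It remains to assign a pair to each record.

Let $Y_0$ be the set of arrivals in marked frames. Let $Z_0$ consist of the losses in marked frames, together with the times in unmarked frames whose residue is not in the label. Then $(Y_0,Z_0)$ depends only on the record and describes $\omega$, and $|Y_0|\le\eta T$.

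\emph{Step 4: the two alternatives.} Suppose first that no label equals $\mathbb Z_p$. Then $Z_0$ contains at least a fraction $1/p$ of each unmarked frame. So $|Z_0|\ge(1-\eta)T/p\ge T/(2p)$, and we take $(Y,Z)=(Y_0,Z_0)$.

Otherwise, let $(\tau,\tau+h_j]$ be the first frame labelled $\mathbb Z_p$. Take $Y=Y_0\cap[1,\tau]$ and $Z=Z_0\cap[1,\tau]$. We apply Lemma~\ref{lem:delete} to $Y\subset\mathbb N\setminus Z$, with parameters $h_j,m_j,\ell_{j+1}$. Let $D_\infty$ begin at the start of the segment containing that frame. Let the $D_i$ be the earlier segments that have an unmarked frame and a nonempty residue set.

On the other earlier segments, both patterns agree with $\omega$, which gives (a). In $D_i$, all residues of $\mathbb N\setminus Z$ lie in $S(D_i)$. The two patterns differ there only in unmarked frames, and these lie between the first and last $m_j$ good frames. On those good frames $Y$ agrees with $\omega$, so they are $S(D_i)$-windows of $Y$. This gives (b). In $D_\infty$, all frames before $\tau$ are marked and at least $m_j$ of them are good, which gives (c). The lemma yields $P(Y)\preceq e^\eps X_Z$.
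\end{proof}

\section{Proofs of Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:cover} with $\eta=\min\{1/2,\delta/(4p)\}$, prescribing $\eps$ if (H) holds. Let $T$ be the least multiple of $\ell$ greater than $2pk$, so that $\eta T\le\delta k/2+\ell$. If a pair satisfies the second alternative in \eqref{eq:alt}, then every pattern $\omega$ that it describes satisfies
\begin{equation}\label{eq:sandwich}
X_Z\preceq P(\omega)\preceq P(Y)\preceq e^\eps X_Z .
\end{equation}

\emph{Upper bound.} Suppose that $I(\Gamma^\eps)\ge k$ and $P(\omega)\in\Gamma$. Let $(Y,Z)$ be a pair of the family that describes $\omega$. In the first alternative, $|Z|>k$. In the second, $X_Z\in\Gamma^\eps$ by \eqref{eq:sandwich}, so $|Z|\ge k$. A given pair with $|Z|\ge k$ describes the random pattern with probability at most $q^k$. Hence
\[
\mu^\gamma(\Gamma)\le J4^{\eta T}q^k\le J4^\ell e^{\delta k}q^k .
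\]

\emph{Lower bound.} Suppose that $X_{Z'}\in\Gamma$ with $|Z'|\le k$. Let $(Y,Z)$ be a pair of the family that describes $\mathbb N\setminus Z'$. Then $Z\subset Z'$, so $|Z|\le k<T/(2p)$ and the second alternative holds. By \eqref{eq:sandwich}, every $\omega$ described by this pair has $d(P(\omega),X_{Z'})\le\eps$. Therefore
\[
\mu^\gamma(\Gamma^\eps)\ge\gamma^{|Y|}q^{|Z|}\ge\gamma^{\ell+\delta k}q^k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mdp}]
(i) Let $t_1<t_2<\cdots$ be the losses of the random pattern, and put $t_0=0$. The gaps $t_{i+1}-t_i$ are independent, and each exceeds $L$ with probability $\gamma^L$. If this happens for some $i<k$, Lemma~\ref{lem:reset} puts $P(\omega)$ within $\eps$ of a matrix $X_Z$ with $|Z|=i<k$. When $I(\Gamma^\eps)\ge k$, this excludes $P(\omega)\in\Gamma$. So $\mu^\gamma(\Gamma)\le(1-\gamma^L)^k\le(Lq)^k$.

If $X_Z\in\Gamma$ and $|Z|\le k$, the random pattern agrees with $\mathbb N\setminus Z$ on $[1,(k+1)L]$ with probability at least $\gamma^{L(k+1)}q^k$. Corollary~\ref{cor:reset} gives the lower bound.

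(ii) Any sequence of sets $Z_n$ with $|Z_n|\le k$ has a subsequence whose indicators converge pointwise to that of a set $Z$ with $|Z|\le k$. Along it, $X_{Z_n}\to X_Z$ by Corollary~\ref{cor:reset}. Thus $\{I\le k\}$ is compact.

Let $\mathcal F$ be closed and let $k\le I(\mathcal F)$ be a nonnegative integer. The compact set $\{I\le k-1\}$ misses $\mathcal F$, hence also $\mathcal F^\eps$ for small $\eps$. By (i), $\mu^\gamma(\mathcal F)=O(q^k)$. If $\mathcal O$ is open and $X_Z\in\mathcal O$, apply the lower bound in (i) to $\{X_Z\}$, with $\eps$ so small that $\{X_Z\}^\eps\subset\mathcal O$.

(iii) Choose $\eps$ smaller than the distance from the compact set $\{I\le k\}$ to $\partial\Gamma$. For $|Z|\le k$, the ball $\{X_Z\}^\eps$ is connected and misses $\partial\Gamma$. So it lies inside $\Gamma$ or outside $\Gamma$. Put $T=(k+1)L$. By Corollary~\ref{cor:reset}, if $Z=[1,T]\setminus\omega$ has at most $k$ elements, then $P(\omega)\in\Gamma$ exactly when $X_Z\in\Gamma$.

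In particular, if $|Z'|=k$ and $X_{Z'}\in\Gamma$, then $X_{Z'\cap[1,T]}\in\Gamma$. Since $I(\Gamma)=k$, this forces $Z'\subset[1,T]$, and so $\nu(\Gamma)$ is finite. More than $k$ losses occur in $[1,T]$ with probability $O(q^{k+1})$. Hence $\mu^\gamma(\Gamma)=\nu(\Gamma)q^k\gamma^{T-k}+O(q^{k+1})$.
\end{proof}

\section{Computations with the Rate Function}\label{sec:comp}

For tail events, the variational problem \eqref{eq:rate} can be solved asymptotically. Suppose that $A$ has spectral radius greater than one, and recall that $\Ps\succ0$. Put $\iota(M)=I(\{X:\|X\|\ge M\})$ and
\[
\kappa=\min\left\{\frac{\#\{0\le t<p:CA^tx\ne0\}}{2\ln|\lambda|}\ :\ x\in\mathbb C^N\setminus\{0\},\ A^px=\lambda x,\ |\lambda|>1\right\}.
\]
Detectability gives $\kappa>0$. Condition (H) is not needed in this section.

\begin{proposition}\label{prop:tail}
For every $\gamma\in(0,1)$,
\[
\lim_{M\to\infty}\frac{\iota(M)}{\ln M}=\kappa,\qquad
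\lim_{M\to\infty}\frac{\ln\mu^\gamma(\|X\|\ge M)}{\ln M}=\kappa\ln q .
\]
For $s>0$, the moment $\int\|X\|^s\,d\mu^\gamma$ is finite if and only if $s<\kappa\ln(1/q)$.
\end{proposition}
\begin{proof}
Let $(x,\lambda)$ attain $\kappa$, and put $Z=\{1\le t\le np:CA^{np-t}x\ne0\}$. Then $|Z|=2\kappa n\ln|\lambda|$. Every path from $v$ with no control on $Z$ satisfies $x^\top\xi_{np}=\lambda^nx^\top v$, so $\|X_Z\|\ge c|\lambda|^{2n}$. Thus $\iota(M)\le\kappa\ln M+O(1)$. Further losses only increase the covariance, so
\begin{equation}\label{eq:taillow}
\mu^\gamma(\|X\|\ge M)\ge q^{\iota(M)}\ge q^{\kappa\ln M+O(1)} .
\end{equation}

For the converse, let $|Z|=k$ and $0<\eta<1$. Take a multiple $h$ of $p$ with $h\ge h_*(\eta/p)$, and divide $\mathbb N$ into blocks of length $h$. Let $(\tau_r,\tau_r+h]$ be the first block in which $\mathbb N\setminus Z$ has at least $\eta h/p$ elements of residue $r$. It is an $\{r\}$-window for these elements. Moreover, $Z$ has at least $(1-\eta)\tau_r/p$ elements of residue $r$.

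Fix $\rho\ge1$ with $E_\rho\ne\{0\}$. Let $\tau$ be the least of the $\tau_r$ for which $S=\{r:\tau_r\le\tau\}$ satisfies $E_\rho\subset W_S$. The spectral projection of $E$ onto $E_\rho$ is a polynomial in $B^p$, so it preserves each $W_r$. Hence each $v\in E_\rho$ is a sum of vectors $v_r\in W_r\cap E_\rho$, $r\in S$, with $|v_r|\le c|v|$. Let $v_r$ evolve without control until time $\tau_r$, and then steer its projection to zero by \eqref{eq:steer}. The sum of these paths is admissible and has norm at most
\[
c(h)(1+\tau)^N\rho^\tau|v| .
\]
Here $\tau\le pk/(1-\eta)$. If $\rho>1$, apply Lemma~\ref{lem:span}(i) to $\{r:\tau_r<\tau\}$. It shows that at least $2\kappa p\ln\rho$ residues have $\tau_r\ge\tau$, and so $k\ge2\kappa(1-\eta)\tau\ln\rho$. Stable components of $v$ need no control. Summing over the spectral subspaces, we obtain
\[
\|X_Z\|\le c(\eta)(1+k)^{2N}\exp\Big(\frac k{\kappa(1-\eta)}\Big).
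\]
As $\eta$ is arbitrary, the first limit follows.

By Theorem~\ref{thm:main}(i), for each $\delta>0$ there are $\eps$ and $c$ with $\mu^\gamma(\|X\|\ge M)\le e^c(e^\delta q)^{\iota(e^{-\eps}M)}$. Together with \eqref{eq:taillow}, this gives the second limit. The statement on moments follows, with divergence at $s=\kappa\ln(1/q)$ supplied by \eqref{eq:taillow}.
\end{proof}

\begin{remark}
The constant $\kappa$ is not new. For $s=1$ the proposition gives the critical loss probability $e^{-1/\kappa}$, which Park and Sahai \cite{PS} determined in terms of eigenvalue cycles. For non-degenerate systems, the tail exponent is due to Mo and Sinopoli \cite{MS}. The proposition identifies both with the growth of the rate function $I$ at infinity.
\end{remark}

\section{Two Examples}\label{sec:ex}

This section proves Theorem~\ref{thm:sharp}. In both examples, $Q$ and $R$ are identity matrices.

\subsection{Failure of the upper bound}

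Take the observable pair
\[
A=\begin{pmatrix}0&1&1\\1&0&0\\0&0&0\end{pmatrix},\qquad C=\begin{pmatrix}1&0&0\\0&0&1\end{pmatrix}.
\]
Matrices $\diag(\alpha,\beta,1)$ keep their form, and the two maps act on them by
\[
f_0:(\alpha,\beta)\mapsto(\beta+2,\ 1+\alpha),\qquad
f_1:(\alpha,\beta)\mapsto\Big(\beta+\frac32,\ 1+\frac\alpha{1+\alpha}\Big).
\]
The matrix $\Ps=\lim_tf_1^t(\Id)$ also has this form. Let $2j$ be the first even arrival of $\omega$, and let $r$ be the number of odd losses before it. Iteration gives
\[
P(\omega)_{11}=\tfrac52j+\tfrac12r+\vartheta,\qquad0<\vartheta<1 .
\]
There are at least $j-1+r$ losses, so $(X_Z)_{11}\le\frac52|Z|+\frac72$ for every finite $Z$. For $\Gamma_n=\{X:X_{11}\ge(5+q)n/2\}$, it follows that
\[
I(\Gamma_n^\eps)\ge e^{-\eps}(1+q/5)\,n-\tfrac75 .
\]
On the other hand, $P(\omega)\in\Gamma_n$ if the first $n$ even times are losses and at least $qn$ of the first $n$ odd times are losses. By the central limit theorem, $\mu^\gamma(\Gamma_n)\ge q^n/3$ for large $n$. When $e^{-\eps}(1+q/5)>1$, this contradicts \eqref{eq:upper} for small $\delta$ and large $n$, whatever $c$ is. Part (i) is proved.

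\subsection{Failure of the lower bound, and the error term}

Let $U$ be the rotation of $\mathbb R^2$ by $\theta\in(0,\pi)$, and let $e_1,e_2$ be the standard basis. Take $N=6$ and
\[
A^\top=\begin{pmatrix}2U&0&0\\0&U&0\\0&U&U\end{pmatrix},\qquad
C^\top=\begin{pmatrix}e_1&0&0\\0&e_1&0\\0&0&\Id_2\end{pmatrix}.
\]
The pair $(C,A^m)$ is observable whenever $U^m\ne\pm\Id$. Thus (E) always holds, and (H) holds if $\theta/\pi$ is irrational. Write paths as $\xi_t=(x_t,y_t,z_t)\in(\mathbb R^2)^3$. Fix $\eps>0$ and put $\gamma=e^{-\eps/2}/6$.

Let $\theta=\pi a/b$ in lowest terms. For a large multiple $T$ of $b$, put $Z=\{1\le t\le T:b\nmid t\}$ and $k=|Z|$. We claim that
\begin{equation}\label{eq:rational}
\mu^\gamma(\{X_Z\}^\eps)\le e^{-c_1k}q^k
\end{equation}
for all large $T$, where $c_1>0$ depends on $\theta$ and $\eps$. Since $I(X_Z)\le k$, this proves part (ii), for instance with $\theta=\pi/2$. To prove the claim, suppose that $d(P(\omega),X_Z)\le\eps$.

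\emph{Nearly all of $Z$ must be lost.} Controls at multiples of $b$ do not change $e_2^\top(2U)^{-t}x_t$. For $v=(x,0,0)$, this gives $v^\top X_Zv\ge4^T(e_2^\top x)^2$. If $t\in\omega\cap Z$, take $x=(2U)^{-t}e_1$. A single control at time $t$ brings this path to zero, so $v^\top P(\omega)v\le2$. Since $|e_2^\top x|\ge2^{-t}\sin(\pi/b)$, we get
\[
4^{T-t}\sin^2(\pi/b)\le2e^\eps .
\]
Hence $\omega$ misses $Z\cap[1,T']$, where $T'=T-c_0$ and $c_0$ is a multiple of $b$ independent of $T$.

\emph{Many multiples of $b$ must arrive.} Take $v=(0,e_2,0)$. For the pattern $\mathbb N\setminus Z$, reset $z_t$ to zero at each multiple of $b$. Each period costs $\sum_{j=0}^{b-1}(1+j^2)+b^2\le2b^3$, so
\[
v^\top X_Zv\le2b^2T+\|\Ps\| .
\]
Let $r=|\omega\cap[1,T']|$. All these arrivals are multiples of $b$. Along any $\omega$-admissible path from $v$, we therefore have $e_2^\top U^{-t}y_t=1$ for $t\le T'$, and $e_2^\top U^{-t}z_t$ increases by one at each loss $t\le T'$. Split $[1,T']$ into at most $r+1$ intervals, each starting at $1$ or at an arrival. On such an interval of length $g$,
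\[
\sum_t\big(|y_t|^2+|z_t|^2\big)\ge g+\frac{g^3-g}{12}\ge\frac{g^3}{12}.
\]
By convexity,
\[
\frac{T'^3}{12(r+1)^2}\le v^\top P(\omega)v\le e^\eps\big(2b^2T+\|\Ps\|\big).
\]
For large $T$, this gives $r\ge e^{-\eps/2}T'/(5b)=\frac65\gamma T'/b$.

The first requirement has probability at most $q^{k-c_0}$. The second asks that a fraction at least $\frac65\gamma$ of the multiples of $b$ in $[1,T']$ arrive. It is independent of the first, and by Hoeffding's inequality its probability is exponentially small in $T$. This proves \eqref{eq:rational}.

\emph{Irrational angles.} The derivative of $f_1$ at $\Ps$ is $X\mapsto FXF^\top$, which has spectral radius less than one. By the implicit function theorem and uniqueness of $\Ps$, the matrices $\Ps$, $F$ and $X_Z$ are continuous in $\theta$. Here $E=\mathbb R^6$ for all $\theta$, and the proof of Lemma~\ref{lem:reset} gives a value of $L$ that is locally uniform in $\theta$. Hence $P(\omega)$ is continuous in $\theta$ whenever $\omega$ has arbitrarily long runs of arrivals. By Fatou's lemma, $\mu^\gamma(\{X_Z\}^\eps)$ is upper semicontinuous in $\theta$ for each fixed $Z$.

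Let $\mathcal O_n$ be the set of $\theta\in(0,\pi)$ for which some $Z$ of size $k\ge n$ satisfies $\mu^\gamma(\{X_Z\}^\eps)<e^{-\phi(k)}q^k$. This set is open. By \eqref{eq:rational}, it contains every rational multiple of $\pi$ in $(0,\pi)$. By Baire's theorem, $\bigcap_n\mathcal O_n$ contains an angle with $\theta/\pi$ irrational. This proves part (iii). \hfill$\square$

\section{Conclusions}\label{sec:concl}

The least number of losses needed to produce an event determines its probability under the invariant law at every arrival probability, and not only in the limit of a perfect channel. Under (H) this holds at arbitrarily fine relative resolution, with a subexponential error that cannot be improved in general. Without (H), a mode on the unit circle can stay hidden while it accumulates the effects of many other arrivals. The statement then holds at a coarser resolution, which still gives the tail exponent. As $\gamma\uparrow1$, detectability alone gives the MDP and its leading constant.

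\appendix[Proofs of Proposition~\ref{prop:basic} and Lemma~\ref{lem:reset}]

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
(i) Put $\Sigma_X=CXC^\top+R$ and $K_X=AXC^\top\Sigma_X^{-1}$. Completing the square gives
\begin{equation}\label{eq:square}
v^\top Qv+u^\top Ru+(A^\top v+C^\top u)^\top X(A^\top v+C^\top u)
=v^\top f_1(X)v+(u+K_X^\top v)^\top\Sigma_X(u+K_X^\top v).
\end{equation}
So $v^\top f_1(X)v$ is the minimum of the left side over $u$, and $v^\top f_0(X)v$ is its value at $u=0$. The order properties follow, and induction on $n$ gives the formula for $P^{(n)}$.

(ii) We have
\[
f_1(X)=AX^{1/2}\big(\Id+X^{1/2}C^\top R^{-1}CX^{1/2}\big)^{-1}X^{1/2}A^\top+Q .
\]
Hence $\ran f_i(X)=A\ran X+\ran Q$ for both $i=0$ and $i=1$. At $X=\Ps$ this gives $V=AV+\ran Q$, and the assertions follow.

(iii) Taking $X=\Ps$ and $u=-K^\top v$ in \eqref{eq:square} gives
\begin{equation}\label{eq:lyap}
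\Ps=F\Ps F^\top+Q+KRK^\top .
\end{equation}
Suppose that $F^\top v=\lambda v$ with $v\in\mathbb C^N\setminus\{0\}$ and $|\lambda|\ge1$. Evaluate the Hermitian forms in \eqref{eq:lyap} at $v$. Since $\Ps\succ0$, we get $|\lambda|=1$, $Qv=0$ and $K^\top v=0$. Thus $A^\top v=\lambda v$. Put $x=\Ps v\ne0$. The equation $K^\top v=0$ now gives $Cx=0$, and \eqref{eq:lyap} gives $x=\lambda Fx=\lambda Ax$. This contradicts detectability, so $F$ is stable.

For a path, put $\tilde u_t=u_t+K^\top\xi_{t-1}$. Summing \eqref{eq:square} with $X=\Ps$ along the path, and rewriting its recursion, we obtain
\[
\cE(\xi,u)=\xi_0^\top\Ps\xi_0+\sum_{t=1}^n\tilde u_t^\top\Sigma_{\Ps}\tilde u_t,\qquad
\xi_t=F^\top\xi_{t-1}+C^\top\tilde u_t .
\]
Stability of $F$ gives $\|(\xi,u)\|^2\le c(|\xi_0|^2+\sum_t|\tilde u_t|^2)\le c\,\cE(\xi,u)$. The other inequality in \eqref{eq:coercive} is immediate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reset}]
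Since $(B,G)$ is controllable, $N$ consecutive controls of size at most $c|v|$ bring the projection of a path from $v$ to zero. The path then decays without control. By Proposition~\ref{prop:basic}, $f_1^N(X_{Z'})\preceq c\,\Id$ for all finite $Z'$.

Taking $u=-K^\top v$ in \eqref{eq:square} and using \eqref{eq:lyap}, we get $f_1(X)\preceq\Ps+F(X-\Ps)F^\top$ for every $X\succeq0$. Therefore
\[
f_1^{N+j}(X_{Z'})\preceq\Ps+cF^j(F^j)^\top\preceq e^\eps\Ps
\]
for some $j$ independent of $Z'$. Put $L=N+j$. If $(s,s+L]\subset\omega$ and $n\ge s+L$, Proposition~\ref{prop:basic}(i) gives
\[
X_Z=P^{(s)}(\omega)\preceq P^{(n)}(\omega)\preceq f_{\omega_1}\circ\dots\circ f_{\omega_s}(e^\eps\Ps)\preceq e^\eps X_Z .
\]
Let $n\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Sinopoli} B. Sinopoli, L. Schenato, M. Franceschetti, K. Poolla, M. I. Jordan, and S. S. Sastry, ``Kalman filtering with intermittent observations,'' \emph{IEEE Trans. Automat. Control}, vol.~49, no.~9, 2004.
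\bibitem{KSM} S. Kar, B. Sinopoli, and J. M. F. Moura, ``Kalman filtering with intermittent observations: Weak convergence to a stationary distribution,'' arXiv:0903.2890.
\bibitem{KM} S. Kar and J. M. F. Moura, ``Moderate deviations of the random Riccati equation,'' arXiv:0910.4686.
\bibitem{BMS} J. Balogh, R. Morris, and W. Samotij, ``Independent sets in hypergraphs,'' \emph{J. Amer. Math. Soc.}, vol.~28, 2015.
\bibitem{ST} D. Saxton and A. Thomason, ``Hypergraph containers,'' \emph{Invent. Math.}, vol.~201, 2015.
\bibitem{Sz} E. Szemer\'edi, ``On sets of integers containing no $k$ elements in arithmetic progression,'' \emph{Acta Arith.}, vol.~27, 1975.
\bibitem{Bougerol} P. Bougerol, ``Kalman filtering with random coefficients and contractions,'' \emph{SIAM J. Control Optim.}, vol.~31, 1993.
\bibitem{Censi} A. Censi, ``Kalman filtering with intermittent observations: Convergence for semi-Markov chains and an intrinsic performance measure,'' \emph{IEEE Trans. Automat. Control}, vol.~56, 2011.
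\bibitem{PS} S. Y. Park and A. Sahai, ``Intermittent Kalman filtering: Eigenvalue cycles and nonuniform sampling,'' arXiv:1308.6107.
\bibitem{MSRF} D. Marelli, T. Sui, E. Rohr, and M. Fu, ``Stability of Kalman filtering with a random measurement equation: Application to sensor scheduling with intermittent observations,'' arXiv:1806.08098.
\bibitem{Li} D. Li, S. Kar, J. M. F. Moura, H. V. Poor, and S. Cui, ``Distributed Kalman filtering over massive data sets: Analysis through large deviations of random Riccati equations,'' arXiv:1402.0246.
\bibitem{SEM} L. Shi, M. Epstein, and R. M. Murray, ``Kalman filtering over a packet-dropping network: A probabilistic perspective,'' \emph{IEEE Trans. Automat. Control}, vol.~55, no.~3, 2010.
\bibitem{RMF} E. Rohr, D. Marelli, and M. Fu, ``Kalman filtering with intermittent observations: Bounds on the error covariance distribution,'' in \emph{Proc. IEEE Conf. Decision and Control}, 2011.
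\bibitem{MS} Y. Mo and B. Sinopoli, ``Kalman filtering with intermittent observations: Tail distribution and critical value,'' \emph{IEEE Trans. Automat. Control}, vol.~57, 2012.
\bibitem{DF} P. Diaconis and D. Freedman, ``Iterated random functions,'' \emph{SIAM Rev.}, vol.~41, 1999.
\end{thebibliography}

\end{document}
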